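\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}\ }

\begin{document}

\title{H\"older continuous extension operators for traces of Besov spaces on Lipschitz domains}
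\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Schneider and Vyb\'iral proved that the trace of $\B^{s+1/p}_{p,q}(\Omega)$ on the boundary $\Gamma$ of a bounded Lipschitz domain in $\R^n$ is $\B^s_{p,q}(\Gamma)$ for $0<s<1$, $0<p,q\le\infty$. We show that a single extension operator works for all these parameters and is H\"older continuous on bounded sets. If $s<(n-1)(1/p-1)$, its H\"older exponent is the Sobolev exponent $r$ of the trace space. We prove that this exponent is optimal among all extension operators if, and only if, $r\ge(n-1)/n$. For smaller $r$ we construct better operators and determine the largest possible gain up to a factor depending only on $n$.
\end{abstract}

\noindent{\bf Math Subject Classifications (MSC2020):} 46E35, 46A16, 54C65.

\smallskip\noindent{\bf Keywords and Phrases:} Lipschitz domains, Besov spaces, traces, non-linear extension operators, trimmed means, Borsuk--Ulam theorem.

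\section*{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$, and let $\B^s_{p,q}$ denote the classical Besov spaces, defined by differences. The main theorem of {\sc Schneider} and {\sc Vyb\'iral} \cite[Th.~4.11]{SV} states that
\[
\tr\B^{s+\frac1p}_{p,q}(\Omega)=\B^s_{p,q}(\Gamma),\qquad 0<s<1,\quad 0<p,q\le\infty .
\]
Their extension operator selects an atomic decomposition of each boundary function and extends the atoms. This controls the size of the extension, but not its dependence on the data. For $p<1$, the case of interest in non-linear approximation, the spaces are not locally convex, so not even continuity follows from the Bartle--Graves theorem. In this paper we prove a stable version of the trace theorem and find out how stable it can be.

The answer is governed by
\[
d=n-1,\qquad \alpha=\frac dp-s,\qquad r=\frac d\alpha\quad(\text{if }\alpha>0).
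\]
Thus $1/r=1/p-s/d$. We construct an operator $E$, independent of $s,p,q$, such that
\[
\|Ef-Eg|\B^{s+\frac1p}_{p,q}(\Omega)\|\lesssim
\begin{cases}t,&\alpha<d,\\ t\,(\log(2/t))^{1/\min(p,q)},&\alpha=d,\\ t^r,&\alpha>d,\end{cases}
\]
whenever $f,g$ lie in the unit ball of $\B^s_{p,q}(\Gamma)$ at distance at most $t\le1$, cf.\ Theorem \ref{th:E}. Let $\theta^*$ be the supremum of the H\"older exponents $\theta\le1$ of all extension operators on this ball. Our main result, Theorem \ref{th:main}, gives $\theta^*=1$ for $\alpha\le d$,
\[
\theta^*=r\qquad\text{for } d<\alpha\le n,
\]
and, with a constant $c_n>0$ depending only on $n$,
\[
\min\Big(\frac dn,\ r(1+c_ns)\Big)\le\theta^*\le\min\Big(\frac dn,\ r(1+sp)\Big(1+\frac sd\Big)\Big)\qquad\text{for }\alpha>n .
\]
In particular, the natural guess that $r$ is optimal for all $\alpha>d$ is false. It fails exactly when $s+\frac1p<n(\frac1p-1)$. The bounds determine $\theta^*$ for all $\alpha\le n(1+c_ns)$. For larger $\alpha$ they give the order of $\theta^*-r$, but the exact value of $\theta^*$ remains open.

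The case $\alpha<d$, i.e., $s>(n-1)(\frac1p-1)$, is included for completeness. There linear extension operators are known, see \cite{JW} for $p,q\ge1$, \cite{May} for $p<1$, and \cite{SS} for Ahlfors regular sets. Their non-existence for $\alpha>d$ is asserted in the introduction of \cite{SV}. We show that there is no Lipschitz continuous one either, and that this includes $\alpha=d$. The role of this threshold for the distributional trace is discussed in \cite{Jo}. Recent work treats rougher sets \cite{BMP,Ch1} and the absence of linear operators in the limiting case $s=0$, $p\ge1$ \cite{Ch2}. We know of no earlier continuity result for $\alpha\ge d$.

The closest forerunners of $E$ are the Whitney operators built from medians, used in \cite{Zh,HIT} to extend functions from sets of positive measure for all $p>0$. Medians are discontinuous, and we replace them by the trimmed means of robust statistics. Our first obstruction is a quantitative form of Day's argument \cite{Day} that $L_p$ has trivial dual for $p<1$. The second uses the configuration space of Alon's necklace theorem \cite{Alon}. To get past the exponent $r$ we exploit that for $\alpha>n$ the Besov space contains non-constant curves with derivative zero, a phenomenon studied for general F-spaces by Kalton \cite{Ka}. From such curves we build Besov-valued maps with a prescribed derivative which need not be curl-free. This is in the spirit of Alberti's theorem \cite{Alb}, and uses fast oscillations as in Nash \cite{Na} together with the classical $L_4$ estimate for frequencies with distinct pairwise sums, cf.\ \cite{Ru}.

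Section 1 collects consequences of the atomic decompositions from \cite{SV}. The operator $E$ is studied in Section 2, and the obstructions in Section 3. Section 4 provides the maps with prescribed derivative. They are used in Section 5 to improve $E$ and to complete the proof of the main result.

\section{Preliminaries}

Throughout, $0<s<1$, $0<p,q\le\infty$, and $\sigma=s+\frac1p$, so that $\alpha=\frac np-\sigma$. Note that $\alpha\ge d$ implies $p<1$. We put
\[
X=\B^s_{p,q}(\Gamma),\qquad Y=\B^\sigma_{p,q}(\Omega).
\]
We assume $\operatorname{diam}\Omega<\frac12$ and consider real-valued functions. The general case follows by a dilation and by taking real and imaginary parts. Constants in $\lesssim$ and $\sim$ may depend on $\Omega$ and on the fixed exponents. For a ball $B$ centered on $\Gamma$, $\av_Bf$ is the mean of $f$ over $B\cap\Gamma$ with respect to surface measure, and $\langle f\rangle_{u,B}=(\av_B|f|^u)^{1/u}$. The usual modifications apply to infinite exponents.

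\begin{definition}
An extension operator is any map $\Ext:X\to Y$ with $\tr\Ext f=f$ for all $f$. Its modulus of continuity is
\[
\omega(t)=\sup\big\{\|\Ext f-\Ext g|Y\|:\ \|f|X\|,\|g|X\|\le1,\ \|f-g|X\|\le t\big\}.
\]
It is called $\theta$-H\"older if $\omega(t)\le ct^\theta$ for some $c$ and all $t>0$. We write $\theta^*$ for the supremum of those $\theta\in(0,1]$ for which such an operator exists.
\end{definition}

\subsection{Atomic decompositions}

Fix an integer $K>\max(\sigma,n/p)$. A smooth atom $a_{i,m}$ of level $i\ge0$, $m\in\Z^n$, is supported in a cube with center $2^{-i}m$ and side length a fixed multiple of $2^{-i}$, and satisfies $|D^\beta a_{i,m}|\le2^{i|\beta|}$ for $|\beta|\le K$. Consider series
\begin{equation}\label{atoms}
U=\sum_{i\ge0}U_i,\qquad U_i=\sum_m\lambda_{i,m}a_{i,m},\qquad b_i=2^{-i\alpha}\|(\lambda_{i,m})_m|\ell_p\|,
\end{equation}
converging in $L_p$. We use the following results of \cite{SV}.
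\begin{itemize}
\item[(A1)] $Y$ consists of the restrictions to $\Omega$ of the series \eqref{atoms} with $(b_i)\in\ell_q$, and $\|U|Y\|\sim\inf\|(b_i)|\ell_q\|$ (Sect.~1.1).
\item[(A2)] The same holds for $X$ with atoms on $\Gamma$ which are bounded by $1$ and have Lipschitz constant at most $2^i$ (Th.~3.8).
\item[(A3)] $\tr:Y\to X$ is linear and bounded, and $\tr U=\sum_iU_i|_\Gamma$ (Th.~4.2).
\item[(A4)] In (A1) the bounds for the derivatives may be replaced by $\|a_{i,m}(2^{-i}\cdot)|\B^{\sigma'}_{p,p}(\R^n)\|\le1$ for a fixed $\sigma'>\sigma$ (Th.~2.6).
\end{itemize}
Decompositions are always chosen optimal up to a constant. For smooth atoms we have
\begin{equation}\label{Ui}
\|U_i|L_p(\Gamma)\|\lesssim2^{-is}b_i,\qquad \|U_i|L_u(\R^n)\|\lesssim2^{i(\alpha-n/u)}b_i\quad(u\ge p).
\end{equation}

\subsection{Whitney sums and local oscillations}

For $j\ge0$ let $\cB_j$ be the family of balls $B$ of radius $4\cdot2^{-j}$ whose centers $x_B$ form a maximal $2^{-j}$-separated subset of $\Gamma$. Put $\Gamma_j=\{x:\operatorname{dist}(x,\Gamma)\le2^{-j}\}$ and $\Omega_j=\Omega\cap\Gamma_j$. Choose smooth functions $\varphi_B$ $(B\in\cB_j)$ and $\eta_j$, with values in $[0,1]$ and derivatives of order $k$ of size $O(2^{jk})$, such that
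\[
\operatorname{supp}\varphi_B\subset B,\quad\sum_{B\in\cB_j}\varphi_B=1\text{ on }\Gamma_j,\qquad
\operatorname{supp}\eta_j\subset\Gamma_j,\quad\eta_j=1\text{ on }\Gamma_{j+1}.
\]
Then $\psi_B=(\eta_j-\eta_{j+1})\varphi_B$, $B\in\cB_j$, $j\ge0$, is a locally finite resolution of unity in $\Omega$. For a sequence $v=(v_B)$ let
\[
\|v|\bb\|=\Big\|\big(2^{-j\alpha}\|(v_B)_{B\in\cB_j}|\ell_p\|\big)_{j\ge0}\Big|\ell_q\Big\|.
\]
The power $\min(1,p,q)$ of this quasi-norm is subadditive, and H\"older's inequality gives
\begin{equation}\label{holder}
\|v^{1-\theta}w^\theta|\bb\|\le\|v|\bb\|^{1-\theta}\|w|\bb\|^\theta,\qquad v,w\ge0,\quad0<\theta<1 .
\end{equation}
Put $(\nabla v)_B=|v_B|$ for $B\in\cB_0$. For $B\in\cB_j$, $j\ge1$, let $(\nabla v)_B$ be the maximum of $|v_B-v_{B'}|$ over all $B'\in\cB_{j-1}$ meeting $B$. Clearly $\|\nabla v|\bb\|\lesssim\|v|\bb\|$.

\begin{lemma}\label{l:syn}
If $\nabla v\in\bb$, then $\|\sum_Bv_B\psi_B|Y\|\lesssim\|\nabla v|\bb\|$. The trace of this sum is the limit of $P_j=\sum_{B\in\cB_j}v_B\varphi_B$ in $L_p(\Gamma)$.
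\end{lemma}
\begin{proof}
In $\Omega$ the sum equals $\eta_0P_0+\sum_{j\ge1}\eta_j(P_j-P_{j-1})$, and
\[
\eta_j(P_j-P_{j-1})=\sum_{B\in\cB_j}\sum_{B'\in\cB_{j-1}}(v_B-v_{B'})\,\eta_j\varphi_B\varphi_{B'} .
\]
Now use (A1) and (A3).
\end{proof}

For $f\in X$ fix a decomposition $f=\sum_if_i$ as in (A2). For $B\in\cB_j$ put
\[
c_B(f)=\sum_{i\le j}f_i(x_B),\qquad f_{B,0}=\sum_{i\le j}f_i-c_B(f),\qquad f_{B,k}=f_{j+k}\quad(k\ge1).
\]
Then $f-c_B(f)=\sum_{k\ge0}f_{B,k}$. These quantities enter only the estimates, not the definition of our operators.

\begin{lemma}\label{l:ana}
We have $\|\nabla c(f)|\bb\|\lesssim\|f|X\|$ and
\begin{align}
\|(\langle f_{B,k}\rangle_{u,2B})_B|\bb\|&\lesssim2^{k(\alpha-d/u)}\|f|X\|&&\text{if }u\ge p,\ k\ge0,\label{ana1}\\
\|(\langle f-c_B(f)\rangle_{u,2B})_B|\bb\|&\lesssim\|f|X\|&&\text{if }u>0,\ \alpha<d/u.\label{ana2}
\end{align}
\end{lemma}
\begin{proof}
An atom of level $i\le j$ oscillates by $O(2^{i-j})$ on $4B$, and its support meets $4B$ for $O(2^{(j-i)d})$ balls $B\in\cB_j$. Hence the oscillations $o_B$ of $\sum_{i\le j}f_i$ on $4B$ satisfy
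\begin{equation}\label{osc}
2^{-j\alpha}\|(o_B)_{B\in\cB_j}|\ell_p\|\lesssim\big\|(2^{-(j-i)(1-s)}b_i)_{i\le j}\big|\ell_{\min(1,p)}\big\|.
\end{equation}
The $\ell_q$ quasi-norm of the right-hand side is $\lesssim\|f|X\|$. This proves \eqref{ana1} for $k=0$. It also proves the first claim, since $(\nabla c(f))_B\le o_B+\sup_{4B}|f_j|$. For $k\ge1$ we have $\langle f_{j+k}\rangle_{u,2B}\lesssim2^{-kd/u}(\sum|\lambda_{j+k,m}|^p)^{1/p}$, where the sum runs over the atoms meeting $2B$. Bounded overlap gives \eqref{ana1}. Summing over $k$ yields \eqref{ana2} for $u\ge p$, and H\"older's inequality covers $u<p$.
\end{proof}

\section{Extension by trimmed means}

Let $f$ be measurable on a probability space with measure $\nu$. Its quantile function and its trimmed mean are
\[
f^\natural(\tau)=\inf\{y:\nu(f\le y)\ge\tau\},\qquad m(f)=3\int_{1/3}^{2/3}f^\natural(\tau)\,d\tau .
\]
The functional $m$ is monotone, and $m(af+c)=a\,m(f)+c$ for $a,c\in\R$.

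\begin{lemma}\label{l:trim}
Let $0<u\le\infty$ and $c\in\R$. Then $|m(f)-c|\le3^{1/u}\|f-c|L_u\|$ and
\[
|m(f+h)-m(f)|\le3\int\min(|h|,T)\,d\nu,\qquad T=C_u\big(\|f-c|L_u\|+\|h|L_u\|\big).
\]
\end{lemma}
\begin{proof}
For $\frac13\le\tau\le\frac23$ both $\{f\ge f^\natural(\tau)\}$ and $\{f\le f^\natural(\tau)\}$ have measure at least $\frac13$. So $|f^\natural(\tau)-c|\le3^{1/u}\|f-c|L_u\|$. This gives the first claim and shows that these quantiles of $f$ and of $f+h$ lie in one interval of length $T$. Let $\pi$ be the nearest point projection onto it, $F=\pi\circ f$, and $G=\pi\circ(f+h)$. Then $m(F)=m(f)$, $m(G)=m(f+h)$, $|F-G|\le\min(|h|,T)$, and
\[
\int_0^1|F^\natural-G^\natural|\,d\tau=\int_\R|\nu(F\le y)-\nu(G\le y)|\,dy\le\int|F-G|\,d\nu .\qedhere
\]
\end{proof}

Let $m_B$ be the trimmed mean for the normalized surface measure on $B\cap\Gamma$. We define
\begin{equation}\label{E}
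Ef=\sum_Bm_B(f)\,\psi_B\in C^\infty(\Omega).
\end{equation}
This operator does not depend on $s,p,q$. It preserves order, and $E(af+c)=aEf+c$.

\begin{theorem}\label{th:E}
Let $0<s<1$ and $0<p,q\le\infty$. Then $E$ is an extension operator with $\|Ef|Y\|\lesssim\|f|X\|$. For $0<t\le1$ its modulus of continuity satisfies
\[
\omega(t)\lesssim\begin{cases}t,&\alpha<d,\\ t\,(\log(2/t))^{1/\min(p,q)},&\alpha=d,\\ t^r,&\alpha>d.\end{cases}
\]
\end{theorem}
\begin{proof}
\underline{Step 1:} We have $|m_B(f)-c_B(f)|\lesssim\langle f-c_B(f)\rangle_{p,B}$. Since $\alpha<d/p$, Lemmas \ref{l:syn} and \ref{l:ana} give $\|Ef|Y\|\lesssim\|f|X\|$. Moreover, $\tr Ef=f$, because
\[
\Big\|f-\sum_{B\in\cB_j}m_B(f)\varphi_B\Big|L_p(\Gamma)\Big\|\lesssim2^{-jd/p}\|(\langle f-c_B(f)\rangle_{p,B})_{B\in\cB_j}|\ell_p\|\lesssim2^{-js}\|f|X\|.
\]
\step2 Let $\|f|X\|\le1$ and $\|h|X\|\le t$. Put $v_B=m_B(f+h)-m_B(f)-c_B(h)$. By the same lemmas, $\|E(f+h)-Ef|Y\|\lesssim t+\|v|\bb\|$. Lemma \ref{l:trim} and \eqref{ana2}, both with $u=p$, give
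\[
|v_B|\le3\av_B\min(|h-c_B(h)|,T_B),\qquad\|T|\bb\|\lesssim1 .
\]
If $\alpha<d$, then \eqref{ana2} with $u=1$ yields $\|v|\bb\|\lesssim t$. If $\alpha\ge d$, then $p<1$, and for every $L\ge0$
\[
|v_B|\lesssim\sum_{k\le L}\langle h_{B,k}\rangle_{1,B}+\sum_{k>L}T_B^{1-p}\langle h_{B,k}\rangle_{p,B}^p .
\]
With $\bar p=\min(p,q)$, we obtain from \eqref{holder} and \eqref{ana1}
\[
\|v|\bb\|\lesssim t\Big(\sum_{k\le L}2^{k(\alpha-d)\bar p}\Big)^{1/\bar p}+t^p2^{-Lsp}.
\]
Choose $2^{L\alpha}\sim1/t$. The last term is then $\sim t^{d/\alpha}$. So is the first one if $\alpha>d$, while it equals $t(L+1)^{1/\bar p}$ if $\alpha=d$.
\end{proof}

\begin{remark}\label{r:lin}
If $\alpha<d$, then Step 1 also works with $\av_Bf$ in place of $m_B(f)$, by \eqref{ana2} with $u=1$. This recovers the known bounded linear extension operator.
\end{remark}

\section{Obstructions to regularity}

In this section $\alpha\ge d$, hence $p<1$, and $\Ext$ is an arbitrary extension operator. Constants in Propositions \ref{p:chain} and \ref{p:neck} may depend on it.

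\subsection{Boundary layers and step functions}

\begin{lemma}\label{l:layer}
Let $U\in Y$. Each of the numbers $\|\tr U|L_p(\Gamma)\|$ and $2^{j/p}\|U|L_p(\Omega_j)\|$ is at most a constant times the sum of the other one and $2^{-js}\|U|Y\|$. If $\alpha=d$, then also
\begin{equation}\label{layer}
2^j\|U|L_1(\Omega_j)\|\lesssim2^{js}\|\tr U|L_p(\Gamma)\|+\beta_j,\qquad\|(\beta_j)|\ell_q\|\lesssim\|U|Y\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $S=\sum_{i\le j}U_i$, $A=2^{-jd/p}\|(S(x_B))_{B\in\cB_j}|\ell_p\|$, and
$\beta_j^p=\sum_i2^{-|i-j|p\min(s,1-s)}b_i^p$.
The balls $B\in\cB_j$ cover $\Gamma$ and $\Omega_j$ with bounded overlap. The set $B\cap\Gamma$ has surface measure $\sim2^{-jd}$, and $|B\cap\Omega_j|\sim2^{-jn}$. Estimate \eqref{osc} holds for $S$ as well, and \eqref{Ui} controls $U-S$. Hence both numbers are comparable to $A$ up to errors $O(2^{-js}\beta_j)$. If $\alpha=d$, the same estimates and $\ell_p\hookrightarrow\ell_1$ give
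$2^j\|U|L_1(\Omega_j)\|\lesssim2^{j(d/p-d)}A+\beta_j=2^{js}A+\beta_j$.
\end{proof}

Fix a piece of $\Gamma$ which is a bi-Lipschitz image of $[0,1)^d$. By interlacing binary digits we identify it, up to null sets, with $[0,1)$. The dyadic cubes of generation $i$ then become the intervals $2^{-id}[m,m+1)$, which we call dyadic intervals of generation $i$. Functions on $[0,1)$ are extended by zero to $\Gamma$, and $\mathbf 1$ denotes $\chi_{[0,1)}$.

A Whitney resolution of unity inside a dyadic cube of generation $i$ has $O(2^{k(d-1)})$ members of level $i+k$. So the characteristic function of the cube has a decomposition as in (A2), starting at level $i$, with
\begin{equation}\label{cube}
b_{i+k}\lesssim2^{-i\alpha}2^{-k(1/p-s)},\qquad k\ge0 .
\end{equation}

\begin{lemma}\label{l:step}
Let $|f|\le1$. Suppose that $f$ is constant on each of at most $M$ disjoint intervals of total length at most $\ell$, and vanishes elsewhere. Then $\|f|X\|\lesssim M^{s/d}\ell^{\alpha/d}$.
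\end{lemma}
\begin{proof}
Split each interval into maximal dyadic ones. There are $n_i\lesssim\min(M,\ell2^{id})$ of generation $i$. By \eqref{cube} they contribute a function of quasi-norm $\lesssim n_i^{1/p}2^{-i\alpha}\lesssim\min(M^{1/p}2^{-i\alpha},\ell^{1/p}2^{is})$. These bounds decay geometrically away from $2^{id}=M/\ell$, where they equal $M^{s/d}\ell^{\alpha/d}$.
\end{proof}

\subsection{Chains of small perturbations}

\begin{proposition}\label{p:chain}
For small $t>0$ the modulus of continuity of $\Ext$ satisfies
\begin{itemize}
\item[(i)] $\omega(t)\gtrsim t^r$ if $d<\alpha<n$,
\item[(ii)] $\omega(t)\gtrsim t^\theta$ for each $\theta>d/n$ if $\alpha\ge n$,
\item[(iii)] $\omega(t)\gtrsim t\log(1/t)$ if $\alpha=d$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a small $c>0$ and put $U=\Ext(c\mathbf 1)-\Ext0$, so that $\tr U=c\mathbf 1$. Given a chain $0=f_0,f_1,\dots,f_N=c\mathbf 1$, we write $U=\sum_\nu U^\nu$ with $U^\nu=\Ext f_{\nu+1}-\Ext f_\nu$.

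\step1 Let $f_\nu=c\chi_{[0,\nu/N)}$. By Lemma \ref{l:step} these functions lie in the unit ball, and $\|f_{\nu+1}-f_\nu|X\|\le N^{-1/r}$. If $p\le u\le1$ and $u<n/\alpha$, then $Y\hookrightarrow L_u(\Omega)$ by \eqref{Ui}. Therefore
\[
0<\|U|L_u(\Omega)\|^u\lesssim N\,\omega(N^{-1/r})^u,
\]
which gives $\omega(t)\gtrsim t^{r/u}$. Take $u=1$ for (i), and $u$ close to $n/\alpha$ for (ii).

\step2 Let $\alpha=d$ and let $J$ be a large integer. Put $L=J$ if $q\ge1$ and $L=1$ if $q<1$. Let $N=2^{3Jd}$, $\tau=c/(LN)$, and
\[
f_{\nu+1}-f_\nu=\tau\sum_{i=J+1}^{J+L}2^{id}\chi_{I(i,\nu)},
\]
where $I(i,\nu)$ is the dyadic interval of generation $i$ with number $\nu\bmod2^{id}$. Then $f_N=c\mathbf 1$. Each $f_\nu$ is the sum of $c'\mathbf 1$, $0\le c'\le c$, and $L$ characteristic functions of intervals with coefficients at most $c2^{-Jd}$. So it lies in the unit ball. By \eqref{cube} and a direct computation,
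\[
\|f_{\nu+1}-f_\nu|X\|\le t_J:=C\tau L^{1/q},\qquad\|f_{\nu+1}-f_\nu|L_p(\Gamma)\|\lesssim\tau2^{-Js}.
\]
H\"older's inequality and Lemma \ref{l:layer} show that $2^j\|U|L_1(\Omega_j)\|\gtrsim2^{j/p}\|U|L_p(\Omega_j)\|\gtrsim1$ for $j\ge j_0$, with $j_0$ independent of $J$. Let $\bar q=\max(q,1)$. Take the $\ell_{\bar q}$ norm over $j_0\le j\le J$ and apply \eqref{layer} to each $U^\nu$. This gives $J^{1/\bar q}\lesssim N(\tau+\omega(t_J))$. As $LJ^{1/\bar q}=JL^{1/q}$, we get $Jt_J\lesssim t_J+\omega(t_J)$. Now (iii) follows, since $J\sim\log(1/t_J)$ and $t_J\sim t_{J+1}$.
\end{proof}

\subsection{A topological obstruction}

For small $p$ the bound $d/n$ is far from optimal. To see this we use Dold's theorem \cite{Do}: if a non-trivial finite group acts freely on a sphere $S^D$ and on a $D$-connected finite simplicial complex, then there is no continuous equivariant map from the complex to $S^D$.

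Let $k$ be prime and let $\mathcal J_M$ be the join of $M$ copies of $\Z_k$. It is $(M-2)$-connected, and $\Z_k$ acts freely on it, with generator $R$. If $M\ge kN$, then \emph{every continuous map $\Phi:\mathcal J_M\to\R^N$ is constant on some orbit}. Indeed, otherwise $x\mapsto(\Phi(R^ix))_{i\in\Z_k}$ avoids the diagonal of $(\R^N)^k$. It then projects to the unit sphere in the orthogonal complement of the diagonal, a free $\Z_k$-sphere of dimension $(k-1)N-1\le M-2$.

\begin{proposition}\label{p:neck}
Let $\alpha>n$. If $\Ext$ is $\theta$-H\"older, then $\theta\le r(1+sp)(1+s/d)$.
\end{proposition}
\begin{proof}
\underline{Step 1:} Fix a prime $k$ and $j,m\in\mathbb N$. Cover $\Omega_j$ by $O(2^{jd+mn})$ balls $D$ of radius $2^{-j-m}$ with centers in $\Omega_j$ and bounded overlap. Let $M=Ck2^{jd+mn}$ with a large integer constant $C$, and $H=cM^{-s/d}$ with a small $c>0$.

A point $x\in\mathcal J_M$ describes a division of $[0,1)$ into $M$ consecutive, possibly empty, intervals with colors in $\{0,\dots,k-1\}$. Let $f_x=Hi/k$ on the intervals of color $i$. By Lemma \ref{l:step}, $x\mapsto f_x$ is a continuous map into the unit ball of $X$. Hence $F_x=\Ext f_x$ is continuous in $x$, and $\|F_x|Y\|\lesssim1$.

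\step2 Let $e_D(x)$ be the distance in $L_p(D\cap\Omega)$ from $F_x$ to the polynomials of degree less than $K$. Taylor's formula for the atoms of level at most $j+m$, and \eqref{Ui} for the others, give
\[
\sum_De_D(x)^p\lesssim2^{-(j+m)\sigma p}.
\]
Let $\eta>0$. Near each point of $\mathcal J_M$ a single polynomial $P$ satisfies $\|F_x-P|L_p(D\cap\Omega)\|<e_D(x)+\eta$. On our polynomials the quasi-norm of $L_p(D\cap\Omega)$ is uniformly equivalent to the norm $|D|^{1/p}\sup_D|\cdot|$. So convex combinations of such $P$ satisfy the same bound up to a constant. Using a partition of unity on $\mathcal J_M$ and taking $\eta$ small, we obtain polynomials $P_D(x)$, continuous in $x$, with
\[
\sum_D\|F_x-P_D(x)|L_p(D\cap\Omega)\|^p\lesssim2^{-(j+m)\sigma p}.
\]

\step3 By the choice of $M$, the map $x\mapsto(P_D(x))_D$ is constant on some orbit. On this orbit choose $x$ such that the set $A$ of color $k-1$ consists of at most $3M/k$ intervals of total length at most $3/k$. Then $U=F_{Rx}-F_x$ satisfies
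\[
\|U|L_p(\Omega_j)\|\lesssim2^{-(j+m)\sigma},\qquad\tr U=f_{Rx}-f_x=\frac Hk\mathbf 1-H\chi_A .
\]
We have $|\tr U|\ge H/k$ on $[0,1)$, and $\|f_{Rx}-f_x|X\|\lesssim H+k^{-1/p}$ by Lemma \ref{l:step}. Lemma \ref{l:layer} yields
\[
H/k\lesssim2^{-js}\big(2^{-m\sigma}+(H+k^{-1/p})^\theta\big).
\]
Insert $H\sim2^{-js}(k2^{mn})^{-s/d}$ and let $j\to\infty$. As $\sigma-ns/d=\alpha/d$, we find
\[
k^{-1-s/d}\,2^{m\alpha/d}\le C'\big(1+2^{m\sigma}k^{-\theta/p}\big)
\]
with $C'$ independent of $k$ and $m$. Choose the least $m$ for which the left-hand side is at least $2C'$. Then $k^{\theta/p}\le2^{m\sigma}\sim k^{\sigma(d+s)/\alpha}$. Letting $k\to\infty$ gives $\theta\le p\sigma(d+s)/\alpha$, which is the claim.
\end{proof}

\section{Maps with prescribed derivative}

From now on $\alpha>n$. Fix $0<\kappa<1$ with $1+\kappa<\alpha/n$. For $0<a<n/p$ let $Z_a=\B^{n/p-a}_{p,p}(\R^n)$. This is a $p$-Banach space under the atomic quasi-norm $\|z\|_a=\inf(\sum_{i,m}|\lambda_{i,m}|^p2^{-iap})^{1/p}$. The product of smooth atoms of levels $i$ and $i'$ is a bounded multiple of an atom of level $\max(i,i')$. Hence
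\begin{equation}\label{prod}
\|zz'\|_{a+a'}\lesssim\|z\|_a\|z'\|_{a'},\qquad a+a'<n/p .
\end{equation}
Choose $a_1>n(1+\kappa)$ and $0<a_2<a_1$ with $a_1+a_2<\alpha$. We write $Z=Z_{a_1+a_2}$ and denote its quasi-norm by $\|\cdot\|$. Fix $e_0\in C_0^\infty(\R^n)$ with $e_0=1$ on $B(0,4)$, and put $e=e_0^2$.

\begin{lemma}\label{l:F}
There is a bounded map $F:[-16,16]\times\R\to Z$ with $F(0,\cdot)=0$ and
\[
\|F(x',y')-F(x,y)-x(y'-y)e\|\lesssim(|x'-x|+|y'-y|)^{1+\kappa}.
\]
\end{lemma}
\begin{proof}
\underline{Step 1:} Let $0\le\zeta\in C_0^\infty(\R^n)$ with $\sum_{m\in\Z^n}\zeta(\cdot-m)=1$, and let $k\in\mathbb N$. Call $e_0\prod_{i=1}^l\zeta(2^{ki}\cdot-m_i)$ a piece of generation $l\ge0$. By Leibniz' rule its derivatives of order $\nu\le K$ are $O((\sum_{i\le l}2^{ki})^\nu)=O(2^{kl\nu})$. So its quasi-norm in $Z_a$ is $\lesssim2^{-kla}$. Each piece is the sum of $M=C2^{kn}$ pieces of the next generation, some possibly zero, with $C$ independent of $k$. Fix $k$ so large that $M^{1+\kappa}\le2^{ka_1}$.

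Assign the pieces to the $M$-adic subintervals of $[0,1)$ according to this subdivision, and extend the assignment periodically. It is additive. It therefore consists of the increments of a function $\gamma$ on the $M$-adic rationals with $\gamma(0)=0$ and $\gamma(y+1)=\gamma(y)+e_0$. An interval of length at most $M^{-l}$ is a union of $M$-adic intervals of generations $\ge l$, at most $2M$ from each. So the increment of $\gamma$ over it is $O(2^{-kla})$ in $Z_a$. Thus $\gamma$ extends to a continuous map $\R\to Z_{a_2}\hookrightarrow Z_{a_1}$, and
\[
\|\gamma(y')-\gamma(y)\|_{a_1}\lesssim|y'-y|^{1+\kappa},\qquad y,y'\in\R .
\]

\step2 Put $h_l(y)=ye_0-2^{-l}\gamma(2^ly)$ for $l\ge0$. Let $\gamma_0=\gamma$ and $\gamma_l=h_{l-1}-h_l$ for $l\ge1$. Since $h_0$ is periodic, $\|h_l(y)\|_{a_2}+\|\gamma_l(x)\|_{a_2}\lesssim2^{-l}$ for $|x|\le16$, and $\sum_l\gamma_l(x)=xe_0$. Define
\[
F(x,y)=\sum_{l\ge0}\gamma_l(x)h_l(y).
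\]
This map is bounded by \eqref{prod} and vanishes for $x=0$. The expression to be estimated equals
\[
\sum_{l\ge0}\Big[\big(\gamma_l(x')-\gamma_l(x)\big)h_l(y')+\big(h_l(y')-h_l(y)-(y'-y)e_0\big)\gamma_l(x)\Big].
\]
Let $\delta=|x'-x|+|y'-y|$. In both products the first factor is $O(2^{l\kappa}\delta^{1+\kappa})$ in $Z_{a_1}$, and the second is $O(2^{-l})$ in $Z_{a_2}$. We conclude by \eqref{prod} and $\kappa<1$.
\end{proof}

We need a version for $x,y\in\R^N$. Adding $N$ copies of $F$ loses a factor $N^{1/p-1}$, which is too much for our purpose. The next lemma allows us to work with one copy at a time. Call a vector field $V$ on $\R^N$ \emph{$P$-bounded} if $\sup|V|\le P$ and $\operatorname{Lip}V\le P$, with respect to the Euclidean norm.

\begin{lemma}\label{l:sparse}
There is an absolute constant $C_0\ge1$ with the following property. Let $P\ge N+1$ and let $V$ be $P$-bounded. Then there are smooth functions $x,y,v:\R^N\to\R$, whose first and second derivatives have norm at most $P^{C_0}$, such that
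\[
|x|\le16,\qquad|v|\le P^{-3},\qquad|V-x\nabla y-\nabla v|\le P^{-1}.
\]
Moreover, if $x(b_0)\ne0$ and $|b-b_0|\le P^{-C_0}$, then
\begin{equation}\label{eff}
|\nabla y(b)\cdot\xi|\le5|V(b)\cdot\xi|+|\xi|/P,\qquad\xi\in\R^N .
\end{equation}
\end{lemma}
\begin{proof}
All constants in this proof are absolute. Let $0<\delta<1$, to be chosen below, and $\lambda=\delta^{-2}$.

\step1 For $k=1,\dots,N+1$ consider the grid of cubes of side $\delta$ shifted by $\frac{k\delta}{N+1}(1,\dots,1)$. Let $\varrho:\R\to[0,1]$ be smooth, $1$-periodic, zero near $\Z$, and equal to $1$ at distance $\ge\frac1{2N+2}$ from $\Z$, with $\varrho'=O(N)$ and $\varrho''=O(N^2)$. Put $\varrho_k(b)=\prod_{i=1}^N\varrho(b_i/\delta-\frac k{N+1})$. For given $b$, the $i$-th factor differs from $1$ for at most one $k$. So some $\varrho_k(b)$ equals $1$. The functions $w_k=\varrho_k/(\sum_l\varrho_l^2)^{1/2}$ therefore satisfy $\sum_kw_k^2=1$, and their derivatives of order $\nu=1,2$ are bounded by $(P^C/\delta)^\nu$.

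On the cube of the $k$-th grid with center $b^*$ put $u_k(b)=V(b^*)\cdot(b-b^*)$. Then $|\nabla u_k-V|\le P^C\delta$. With $n_k=k+4(N+1)k^2$ define
\[
\Phi(b,\tau)=\sum_k\frac{w_k(b)}{n_k}\sin\big(n_k(\lambda u_k(b)+\tau)\big),\qquad\Phi'=\partial_\tau\Phi .
\]
This function is smooth, since $w_k$ vanishes near the faces of the $k$-th grid.

\step2 A bar denotes the mean over $\tau\in[0,2\pi]$. The sum $n_k+n_l$ determines $k+l$ and $k^2+l^2$, hence $\{k,l\}$. Consequently $\overline{|\sum c_ke^{in_k\tau}|^4}\le2(\sum|c_k|^2)^2$ for all complex $c_k$. Thus $\overline{(\Phi')^2}=\frac12$ and $\overline{(\Phi')^4}\le2$ at every $b$. Take a smooth $\vartheta:\R\to[0,1]$ supported in $[-4,4]$ and equal to $1$ on $[-3,3]$. Then $A=\vartheta(\Phi')(\Phi')^2$ satisfies
\[
0\le A\le16,\qquad\bar A\ge\overline{(\Phi')^2}-\tfrac19\overline{(\Phi')^4}>\tfrac14 .
\]
Let $\Psi$ be the primitive of $1-A/\bar A$ in $\tau$ with $\bar\Psi=0$. Evaluating at $\tau=0$, we set
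\[
x=\vartheta(\Phi')\Phi'/\bar A,\qquad y=\Phi/\lambda,\qquad v=\Psi/\lambda .
\]
Then $|x|\le16$ and $|v|\le C\delta^2$.

\step3 Consider the derivation $\mathcal D=\nabla_b-\lambda V(b)\partial_\tau$. By Step 1,
\[
|\mathcal D\Phi|+|\mathcal D\Phi'|\le P^C(\delta^{-1}+\lambda\delta)=2P^C/\delta .
\]
Since $\mathcal D$ obeys the chain rule and commutes with $\partial_\tau$ and with the mean, bounds of the same form hold for $\mathcal DA$, $\mathcal D\bar A$, and $\mathcal D\Psi$. Hence, at $\tau=0$,
\[
\nabla y=\Phi'V+O(P^C\delta),\qquad\nabla v=(1-A/\bar A)V+O(P^C\delta).
\]
As $x\Phi'=A/\bar A$, this gives $x\nabla y+\nabla v=V+O(P^C\delta)$. Take $\delta=P^{-C'}$ with $C'$ so large that these errors and $|v|$ are at most $P^{-3}$. The first and second derivatives of $x,y,v,\Phi'$ are then bounded by some power $P^{C_0}$. Finally, $x(b_0)\ne0$ implies $|\Phi'(b_0,0)|\le4$. So $|\Phi'(b,0)|\le5$ for $|b-b_0|\le P^{-C_0}$, and \eqref{eff} follows.
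\end{proof}

Put $C_1=2C_0+8$.

\begin{proposition}\label{p:g}
Let $\kappa\le1/(2C_1^2)$, $N\in\mathbb N$, and $P\ge2N+1$. There is a map $g:[-1,1]^N\times\R^N\to Z$ with $g(0,\cdot)=0$ and $\|g\|\lesssim P^{-3}$ such that
\[
\big\|g(w',y')-g(w,y)-\big(w\cdot(y'-y)\big)e\big\|\lesssim P^{C_1\kappa}\,|w\cdot(y'-y)|\,|\xi|^\kappa+P^{-1/2}|\xi|^{1+\kappa},
\]
where $\xi=(w'-w,y'-y)$. The constants do not depend on $N$ and $P$.
\end{proposition}
\begin{proof}
\underline{Step 1:} Let $V$ be any $P$-bounded field on $\R^{2N}$. With $x,y,v$ from Lemma \ref{l:sparse} put
\[
V'=V-x\nabla y-\nabla v,\qquad\Lambda=P^{C_0+3},\qquad g_V=ve+\Lambda^{-1}F(x,\Lambda y).
\]
Then $V'$ is $P^{C_1}$-bounded, $|V'|\le1/P$, and $\|g_V\|\lesssim P^{-3}$. We claim that
\begin{equation}\label{one}
\big\|g_V(b+\xi)-g_V(b)-\big((V-V')(b)\cdot\xi\big)e\big\|\lesssim Q\,(P^{C_1}|\xi|)^\kappa,\qquad Q=|V(b)\cdot\xi|+|\xi|/P .
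\end{equation}
We write $\Delta$ for increments from $b$ to $b+\xi$. Note that $|V\cdot\xi|\le Q$ on the segment $[b,b+\xi]$ if $|\xi|\le P^{-2}$.

First let $|\xi|\le P/\Lambda$. The first order Taylor remainders of $v$ and $y$ are at most $P^{C_0}|\xi|^2\le Q(P^{C_0+1}|\xi|)^\kappa$. If $x$ vanishes at both endpoints, this proves \eqref{one}. Otherwise \eqref{eff} holds on the whole segment, so $|\Delta x|/\Lambda+|\Delta y|\lesssim Q$. By Lemma \ref{l:F},
\[
\|\Lambda^{-1}\Delta F(x,\Lambda y)-x(b)\,\Delta y\,e\|\lesssim\Lambda^\kappa Q^{1+\kappa}\lesssim Q(P\Lambda|\xi|)^\kappa ,
\]
and \eqref{one} follows again.

Now let $|\xi|>P/\Lambda$. It suffices to bound each term on the left of \eqref{one} by $O(Q)$. This is clear for $(V-V')(b)\cdot\xi$. The terms with $F$ are $O(1/\Lambda)$, and $1/\Lambda\le Q$. If $|\xi|\ge P^{-2}$, then $|\Delta v|\le2P^{-3}\le2Q$. If $|\xi|<P^{-2}$, then $\nabla v=V-V'-x\nabla y$ and \eqref{eff} give $|\nabla v\cdot\xi|\lesssim Q$ on the segment. This proves \eqref{one}.

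\step2 Let $V_0(w,y)=(0,\pi(w))$, where $\pi$ is the nearest point projection onto $[-1,1]^N$. Apply Step 1 successively to $V_k$ with $P_k=P^{C_1^k}$, and put $V_{k+1}=V_k'$. Then $\sum_k(V_k-V_{k+1})=V_0$, and $\tilde g=\sum_{k\ge0}g_{V_k}$ satisfies $\|\tilde g\|\lesssim P^{-3}$. For $k\ge1$ we have $|V_k|\le1/P_{k-1}$, so the right-hand side of \eqref{one} is at most
\[
2P_{k-1}^{-1}P_{k+1}^\kappa|\xi|^{1+\kappa}\le2P_{k-1}^{-1/2}|\xi|^{1+\kappa}.
\]
Summing $p$-th powers over $k\ge0$ gives the asserted estimate for $\tilde g$. In particular,
$\|\tilde g(0,y')-\tilde g(0,y)\|\lesssim P^{-1/2}|y'-y|^{1+\kappa}$. So $g(w,y)=\tilde g(w,y)-\tilde g(0,y)$ has all the required properties.
\end{proof}

\section{The optimal H\"older exponent}

\subsection{Correction of the trimmed means}

By Lemma \ref{l:trim}, a trimmed mean is less sensitive where $f$ oscillates less. We therefore add a $Z$-valued correction to $m_B(f)e$, so that the sum varies like an average of trimmed means over much smaller balls. Put
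\[
c_n=\min\Big(\frac1{2C_1^2},\ \frac1{48n^2C_1}\Big)
\]
and assume in addition $\kappa\le c_ns$. Fix $u$ with $p\le u<r$ and let $\theta=u(1+\kappa)$. Then $u<\theta<1-\frac1n$.

\begin{proposition}\label{p:G}
There are maps $G_B:X\to Z$ and $T_B:X\to[0,\infty)$ with $\|G_B(f)\|\lesssim T_B(f)$ and $\|(T_B(f))_B|\bb\|\lesssim\|f|X\|$, such that for all $f,h\in X$ and $c\in\R$
\begin{equation}\label{loc}
\big\|G_B(f+h)-G_B(f)+\big(m_B(f+h)-m_B(f)-c\big)e\big\|\lesssim(T_B(f)+\eps)^{1-\theta}\eps^\theta,
\end{equation}
where $\eps=\langle h-c\rangle_{u,2B}$. The constants do not depend on $B$.
\end{proposition}
\begin{proof}
\underline{Step 1:} Let $B\in\cB_j$, $\cI_0=\{B\}$, and $\cI_l=\{I\in\cB_{j+l}:x_I\in B\}$ for $l\ge1$. The family $\cI_l$ has $N_l\sim2^{ld}$ members. They lie in $2B$ and have bounded overlap. Let $\mathbb E_l$ denote the arithmetic mean over $I\in\cI_l$.

For balls $A,A'$ let $[A,A']$ be the mean of $|f(x)-f(y)|^u$ over $(A\cap\Gamma)\times(A'\cap\Gamma)$. As $u<1$, this bracket satisfies the triangle inequality. For $I\in\cI_l$ put
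\[
z=[2B,2B],\qquad z_I=[I,I]+2^{-lu}[I,2B],\qquad\varrho_l=\big(\mathbb E_l\,z_I^{p/u}\big)^{u/p}.
\]
We have $z\le2[I,2B]$, $[I,I]\le2[I,2B]$, and $\mathbb E_l[I,2B]\lesssim z$. Also $|m_I-m_B|^u\lesssim[I,2B]+[B,2B]$, by the first part of Lemma \ref{l:trim} with $c=f(y)$, averaged over $y\in2B\cap\Gamma$. Therefore
\begin{equation}\label{zI}
z_I\ge2^{-l-1}z,\qquad\varrho_l\lesssim z,\qquad|m_I(f)-m_B(f)|\lesssim2^lz_I^{1/u}.
\end{equation}
Define
\[
T=T_B(f)=z^{1/u}+\sup_{l\ge0}2^{ls/2}\big(\mathbb E_l[I,I]^{p/u}\big)^{1/p},
\]
so that $\varrho_l^{1/u}\lesssim2^{-ls/2}T$. Since $u<r$, \eqref{ana2} bounds the sequences $([B,B]^{1/u})_B$ and $([2B,2B]^{1/u})_B$ in $\bb$ by $O(\|f|X\|)$. As a sequence in $B$, $(\mathbb E_l[I,I]^{p/u})^{1/p}$ then has quasi-norm $\lesssim2^{l(\alpha-d/p)}\|f|X\|=2^{-ls}\|f|X\|$. Hence $\|(T_B(f))_B|\bb\|\lesssim\|f|X\|$.

\step2 Suppose $z>0$. For $I\in\cI_l$ let
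\[
W_I=\big(2-(z_I/\varrho_l)^{p/u}\big)_+,\qquad w_I=W_I\Big/\sum_{I'\in\cI_l}W_{I'} .
\]
As $\mathbb E_lW_I\ge1$, we have $0\le w_I\le2/N_l$ and $\sum_{\cI_l}w_I=1$. Moreover, $w_I\ne0$ implies $z_I\lesssim\varrho_l$, hence $z_I\le K_0z$ for a constant $K_0$. Take a compactly supported Lipschitz function $\vartheta$ equal to $1$ on $[0,8K_0]$, and put
\[
y_I=\vartheta(z_I)\big(m_I(f)-m_B(f)\big),\qquad w^l=(w_I)_{I\in\cI_l},\qquad y^l=(y_I)_{I\in\cI_l}.
\]
Let $\phi\ge0$ be a Lipschitz function supported in $[\frac12,2]$ with $\sum_{\nu\in\Z}\phi(2^{-\nu}t)=1$ for $t>0$. For $l\ge1$ let $g_l$ be the map from Proposition \ref{p:g} with $N=N_l+N_{l-1}$ and $P=P_l=C2^{10nl}$, where $C$ is large. Define
\[
G^0(f)=\sum_{l\ge1}g_l\big(\phi(z)(w^l,-w^{l-1}),\,(y^l,y^{l-1})\big),\qquad
G_B(f)=\sum_{\nu\in\Z}2^{\nu/u}G^0(2^{-\nu/u}f),
\]
and let both vanish if $z=0$. The map $G^0$ is bounded and vanishes unless $\frac12<z<2$. Thus $\|G_B(f)\|\lesssim z^{1/u}\le T$. Adding a constant to $f$ does not change $G_B(f)$, so we may assume $c=0$ in \eqref{loc}.

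\step3 Write $\Delta$ for increments from $f$ to $f+h$; other quantities are evaluated at $f$. Suppose that $\frac14\le z\le4$ and that $\delta=\eps^u>0$ is below a small constant. We show that
\begin{equation}\label{norm}
\|\Delta G^0+\phi(z)\,\Delta m_B\,e\|\lesssim T^{1/n}\delta^{1+\kappa}\lesssim T^{1-\theta}\eps^\theta .
\end{equation}
The second inequality holds because $T\gtrsim1$. For the first, let $L$ be the largest integer with $2^{2nL}\delta\le1$. Let $l\le L$ and $I\in\cI_l$. Since $|\Delta[A,A']|\le\av_A|h|^u+\av_{A'}|h|^u$, we have $|\Delta z|\le2\delta$ and, by \eqref{zI},
\[
|\Delta z_I|+\av_I|h|^u\lesssim2^{ld}\delta\lesssim2^{ln}\delta\,z_I\le\delta^{1/2}z_I .
\]
So the relative changes of $z_I$ and $\varrho_l$ are small and of size $O(2^{ln}\delta)$. This gives $|\Delta w_I|\lesssim2^{ln}\delta$. Furthermore, $\inf_c\av_I|f-c|^u\le z_I$, so Lemma \ref{l:trim} applies on $I$ with truncation level $O(z_I^{1/u})$. It yields
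\begin{equation}\label{dm}
|\Delta m_I|\lesssim z_I^{(1-u)/u}\av_I|h|^u .
\end{equation}
Now $\Delta y_I=0$ unless $z_I\lesssim1$. In that case \eqref{zI} and \eqref{dm} give
$|\Delta y_I|\lesssim2^l|\Delta z_I|+|\Delta m_I|+|\Delta m_B|\lesssim2^{ln}\delta$.
Hence the argument of $g_l$ changes by a vector $\xi_l$ with $|\xi_l|\lesssim2^{2nl}\delta$.

Put $S_l=\sum_{I\in\cI_l}w_I\Delta m_I$, so that $S_0=\Delta m_B$. We use \eqref{dm}, $\varrho_l^{1/u}\lesssim\min(1,2^{-ls/2}T)$, and $1-u>1/n$ to get
\[
|S_l|\lesssim\varrho_l^{(1-u)/u}\delta\lesssim2^{-ls/(2n)}T^{1/n}\delta .
\]
If $w_I\ne0$, then $\vartheta(z_I)=1$ at both $f$ and $f+h$. Therefore the linear term in Proposition \ref{p:g} equals $\phi(z)(S_l-S_{l-1})e$. For $1\le l\le L$ we obtain
\begin{align*}
\|\Delta g_l-\phi(z)(S_l-S_{l-1})e\|
&\lesssim\big(2^{l(10nC_1+2n)\kappa}\,2^{-ls/(2n)}T^{1/n}+2^{-5nl}2^{4nl}\big)\delta^{1+\kappa}\\
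&\lesssim2^{-ls/(4n)}T^{1/n}\delta^{1+\kappa},
\end{align*}
by the choice of $c_n$. We sum over $1\le l\le L$ and use $\|g_l\|\lesssim P_l^{-3}$ for $l>L$. The linear terms telescope, and
\[
\|\Delta G^0+\phi(z)S_0e\|\lesssim T^{1/n}\delta^{1+\kappa}+|S_L|+2^{-30nL}.
\]
Since $2^{-L}\sim\delta^{1/(2n)}$ and $\kappa\le s/(4n^2)$, this proves \eqref{norm}.

\step4 Let $f,h$ be arbitrary with $\eps>0$; the case $\eps=0$ is trivial. Suppose $\eps^u\le c'z$ with a small constant $c'>0$. Then only those $\nu$ with $\frac14\le2^{-\nu}z\le4$ contribute to $G_B(f)$, $G_B(f+h)$, and $\sum_\nu\phi(2^{-\nu}z)=1$. Apply \eqref{norm} to $2^{-\nu/u}f$ and $2^{-\nu/u}h$, multiply by $2^{\nu/u}$, and add. As $m_B$, $T$, and $\eps$ are homogeneous, this gives \eqref{loc}. If $\eps^u>c'z$, then $\|G_B(f)\|$, $\|G_B(f+h)\|$, and $|\Delta m_B|$ are all $O(\eps)$, and \eqref{loc} holds again.
\end{proof}

\begin{theorem}\label{th:better}
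Let $\alpha>n$ and $0<\theta<\min(d/n,\,r(1+c_ns))$. Then there is a $\theta$-H\"older extension operator $\tilde E$ with $\|\tilde Ef|Y\|\lesssim\|f|X\|$.
\end{theorem}
\begin{proof}
The numbers $u(1+\kappa)$ admitted above come arbitrarily close to $\min(d/n,r(1+c_ns))$. So we may assume $\theta=u(1+\kappa)$. For a family $\zeta=(\zeta_B)$ in $Z$ put
\[
\mathcal W\zeta=\sum_{j\ge0}\sum_{B\in\cB_j}\psi_B\,\zeta_B\big(2^j(\cdot-x_B)\big).
\]
The space $Z$ has smoothness $n/p-a_1-a_2>\sigma$, and the functions $\psi_B(x_B+2^{-j}\cdot)$ are uniformly bounded multipliers on it. Hence (A4) gives $\|\mathcal W\zeta|Y\|\lesssim\|(\|\zeta_B\|)_B|\bb\|$. If the right-hand side is finite, the partial sums over $j$ converge in $\B^{s/2+1/p}_{p,q}(\Omega)$. They vanish near $\Gamma$, so $\tr\mathcal W\zeta=0$.

It follows that $\tilde Ef=Ef+\mathcal W(G_B(f))_B$ is an extension operator with $\|\tilde Ef|Y\|\lesssim\|f|X\|$. Since $e=1$ on $B(0,4)$,
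\[
\tilde E(f+h)-\tilde Ef=\sum_Bc_B(h)\psi_B+\mathcal W\zeta,
\]
where $\zeta_B$ is the element of $Z$ estimated in \eqref{loc}, with $c=c_B(h)$. Lemmas \ref{l:syn} and \ref{l:ana} together with \eqref{holder} give
\[
\|\tilde E(f+h)-\tilde Ef|Y\|\lesssim\big(\|f|X\|+\|h|X\|\big)^{1-\theta}\|h|X\|^\theta .\qedhere
\]
\end{proof}

\subsection{The main result}

\begin{theorem}\label{th:main}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain with boundary $\Gamma$. Let $0<s<1$, $0<p,q\le\infty$, $d=n-1$, $\alpha=d/p-s$, and $r=d/\alpha$ if $\alpha>0$. The trace operator $\tr:\B^{s+1/p}_{p,q}(\Omega)\to\B^s_{p,q}(\Gamma)$ has a right inverse which is H\"older continuous on bounded sets and independent of $s,p,q$. Moreover, the following holds.
\begin{itemize}
\item[(i)] If $\alpha<d$, there is a bounded linear extension operator.
\item[(ii)] If $\alpha=d$, then $\theta^*=1$, but no extension operator is Lipschitz continuous on the unit ball.
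\item[(iii)] If $d<\alpha\le n$, a $\theta$-H\"older extension operator exists if, and only if, $\theta\le r$.
\item[(iv)] If $\alpha>n$, then
\[
\min\Big(\frac dn,\ r(1+c_ns)\Big)\le\theta^*\le\min\Big(\frac dn,\ r(1+sp)\Big(1+\frac sd\Big)\Big).
\]
\end{itemize}
\end{theorem}
\begin{proof}
The existence statements follow from Theorem \ref{th:E} and the homogeneity of $E$, Remark \ref{r:lin}, and Theorem \ref{th:better}. The restrictions follow from Propositions \ref{p:chain} and \ref{p:neck}. For $\alpha=n$ note that $r=d/n$.
\end{proof}

Since $(1+sp)(1+s/d)\le1+3s$ for $p<1$, we obtain the following.

\begin{corollary}
Let $\alpha>d$. Then $\theta^*=r$ if, and only if, $r\ge d/n$. If $r<d/n$, then
\[
c_n\min\Big(\frac dn-r,\ rs\Big)\le\theta^*-r\le3\min\Big(\frac dn-r,\ rs\Big).
\]
Furthermore, $\theta^*=d/n$ for $n\le\alpha\le n(1+c_ns)$, whereas $\theta^*<d/n$ for $\alpha>n(1+3s)$.
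\end{corollary}

\begin{remark}
We do not know the exact value of $\theta^*$ for $\alpha>n(1+c_ns)$, nor whether $\theta^*$ is attained for $\alpha>n$. For $\alpha=d$ the best power of the logarithm in the modulus of continuity lies between $1$ and $1/\min(p,q)$, and is not determined here either.
\end{remark}

\end{document}
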